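\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Vortex nucleation beyond the depairing current\\ in a reduced Ginzburg-Landau model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Ginzburg-Landau model, without magnetic field, in a large planar sample carrying a strong current. Almog, Berlyand, Golovaty and Shafrir conjectured that a limiting potential flow problem decides whether the sample can be purely superconducting. We prove, for every conductivity, that superconductivity breaks down when this problem has no subsonic solution. Starting from slowly varying data, either the order parameter becomes arbitrarily small by itself, or at every late time an arbitrarily small localized perturbation creates a pair of vortices. Neither happens in the bulk of a strictly subsonic flow. We also prove the conjectured non-existence of steady states whose density stays above, or slightly below, the depairing value $2/3$.
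\end{abstract}

\section{Introduction}

A superconductor carries current without loss only up to a critical strength. In a uniform wire the limit is the depairing current \cite{IK}. In a planar sample the current distributes itself unevenly, and the accepted picture is that vortices appear once the depairing value is reached somewhere. The purpose of this work is to derive that picture from the equations.

We use the reduced Ginzburg-Landau model of \cite{ABGS1,ABGS2}. Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, let $j\in C^\infty(\partial\Omega)$ have zero mean, and set $\Omega_\epsilon=\epsilon^{-1}\Omega$. The order parameter $u$ and the electric potential $\phi$ satisfy
\begin{equation}\label{GL}
\begin{cases}
\partial_tu+i\phi u=\Delta u+u(1-|u|^2)&\text{in }\Omega_\epsilon\times\R_+,\\
\sigma\Delta\phi=\Div\Im(\bar u\nabla u)&\text{in }\Omega_\epsilon\times\R_+,\\
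\partial_{\bf n}u=0,\quad-\sigma\partial_{\bf n}\phi=j(\epsilon x)&\text{on }\partial\Omega_\epsilon\times\R_+.
\end{cases}
\end{equation}
The unit of length is the coherence length, and the conductivity $\sigma>0$ is arbitrary and fixed. By standard semilinear theory, data in $H^1\cap L^\infty$ give a global solution, which is smooth for $t>0$ and satisfies $|u|\le\max\{1,\|u(0)\|_\infty\}$. It is unique up to a phase depending on $t$ only. We write $X=\epsilon x$, and $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}$.

Almog, Berlyand, Golovaty and Shafrir obtained stable superconducting steady states of \eqref{GL} for weak currents in \cite{ABGS1}. For currents of order one they introduced in \cite{ABGS2} the outer problem
\begin{equation}\label{outer}
\Div\big([1-|\nabla\zeta|^2]\nabla\zeta\big)=0\ \text{ in }\Omega,\qquad[1-|\nabla\zeta|^2]\partial_{\bf n}\zeta=j\ \text{ on }\partial\Omega.
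\end{equation}
Borrowing a term from gas dynamics, we call a Lipschitz weak solution of \eqref{outer} \emph{subsonic} if $|\nabla\zeta|^2\le1/3$ a.e. At $|\nabla\zeta|^2=1/3$ the current has the depairing value $j_c=2/(3\sqrt3)$. For large $\sigma$, it is shown in \cite{ABGS2} that a smooth solution with $\|\nabla\zeta\|_\infty^2<5/14-\sqrt{65}/70$ gives rise to steady states with $|u|^2>2/3$. Its authors conjecture that \eqref{GL} has no purely superconducting steady state when \eqref{outer} has no solution, so that \eqref{outer} determines the critical current.

The link between the sonic transition and vortex nucleation has been argued formally and numerically for superfluids \cite{FPR} and for superconductors \cite{Ch,Ku}. Rigorous results are of a different kind. They concern the normal state and solutions bifurcating from it \cite{Al,AH,RSZ}, the motion of vortices already present \cite{ST}, steady superflows with vortices near an obstacle \cite{LW}, and a stochastic model equation for the position of a vortex \cite{IS}. Closest to our local analysis is the work of Eckmann, Gallay and Wayne \cite{EGW}. They follow periodic perturbations of Eckhaus-unstable waves through phase slips, in one dimension and without an electric potential. We know of no earlier proof that the loss of subsonic solutions leads to vortices in a general sample.

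We consider the solution $u_\epsilon$ of \eqref{GL} with slowly varying data
\begin{equation}\label{data}
u_\epsilon(x,0)=\rho_0(\epsilon x)e^{i\zeta_0(\epsilon x)/\epsilon},\qquad\rho_0,\zeta_0\in C^\infty(\bar\Omega),\quad0<\rho_0\le1.
\end{equation}
The choice $u_\epsilon(\cdot,0)\equiv1$ describes a sample in which the current is switched on at $t=0$. Let $P$ be the orthogonal projection of $L^2$ onto gradients, in $\Omega$ or in $\Omega_\epsilon$, and let $h$ be harmonic in $\Omega$ with $\partial_{\bf n}h=j$. Then
\begin{equation}\label{phi}
\sigma\nabla\phi=P\,\Im(\bar u\nabla u)-(\nabla h)(\epsilon x).
\end{equation}
The time-dependent counterpart of \eqref{outer} is the system
\begin{equation}\label{flow}
\partial_t\rho=\rho(1-\rho^2-|q|^2),\qquad\sigma\partial_tq=\nabla h-P(\rho^2q),\qquad(\rho,q)|_{t=0}=(\rho_0,\nabla\zeta_0).
\end{equation}

\begin{proposition}\label{P1}
The system \eqref{flow} has a unique smooth solution on $\bar\Omega\times[0,\infty)$. As $\epsilon\to0$, $|u_\epsilon(X/\epsilon,t)|\to\rho(X,t)$ locally uniformly in $\Omega\times[0,\infty)$.
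\end{proposition}

Next we describe a localized disturbance near a point $X/\epsilon$. Put $(\rho^0,q^0)(t)=(\rho,q)(X,t)$, and write $u=ve^{i\theta}$ with $\partial_t\theta=\Delta\theta-\phi$ and $A=\nabla\theta=q^0+b$. This leads to the inner problem in $\R^2$,
\begin{equation}\label{inner}
\begin{cases}
\partial_tv=\Delta v+2iA\cdot\nabla v+(1-|A|^2-|v|^2)v,\\
\partial_tb=\Delta b-\sigma^{-1}P_0\big(\Im(\bar v\nabla v)+|v|^2A-(\rho^0)^2q^0\big),
\end{cases}
\end{equation}
where $P_0$ is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. By an $H^k$ solution we mean one for which $(v-\rho^0,b)$ is continuous in time with values in $H^k(\R^2)$. We say that a function has a \emph{vortex pair} if there are two disjoint Jordan domains on whose boundaries it does not vanish and has degrees $1$ and $-1$.

\begin{proposition}\label{P2}
Let $(\rho^0,q^0)\equiv(\rho_*,q_*)$, where $1/3<|q_*|^2<1$ and $\rho_*=(1-|q_*|^2)^{1/2}$. For every $k\ge5$ and $\delta>0$ there exist $S>0$ and $g\in C_c^\infty(\R^2,\C)$ with $\|g\|_{k,2}<\delta$ such that the $H^k$ solution of \eqref{inner} with $v(0)=\rho_*(1+g)$, $b(0)=0$ exists on $[0,S]$, and $v(S)$ has a vortex pair.
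\end{proposition}

Our main result is the following.

\begin{theorem}\label{T1}
Suppose that \eqref{outer} has no subsonic solution. Then, for all data \eqref{data}, at least one of the following holds.
\begin{itemize}
\item[(a)] For every $c>0$ there are $t>0$ and a disc $D\subset\Omega$ such that $|u_\epsilon(\cdot,t)|<c$ in $\epsilon^{-1}D$ for all small $\epsilon$.
\item[(b)] For every $k\in\mathbb N$ and $\delta>0$ there is $T>0$ with the following property. For each $t_0\ge T$ there are $X\in\Omega$, $S\in(0,T]$ and $g\in C_c^\infty(\R^2,\C)$ with $\|g\|_{k,2}<\delta$ such that, for all small $\epsilon$, the solution of \eqref{GL} which equals
\[
u_\epsilon(x,t_0)\big(1+g(x-X/\epsilon)\big)
\]
at time $t_0$ has a vortex pair at time $t_0+S$, within a bounded distance of $X/\epsilon$.
\end{itemize}
\end{theorem}

The perturbation $g$ does not depend on $\epsilon$. If (a) fails, Proposition \ref{P1} shows that for small $g$ the perturbed function has no zeros in the bulk at time $t_0$, so the vortices are created by the evolution. The next theorem shows that the value $1/3$ is sharp.

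\begin{theorem}\label{T2}
Let $\zeta_0$ be a smooth solution of \eqref{outer} with $\|\nabla\zeta_0\|_\infty<1$, and let $\rho_0^2=1-|\nabla\zeta_0|^2$.
\begin{itemize}
\item[(i)] If $\|\nabla\zeta_0\|^2_\infty>1/3$, then (b) holds, for every $t_0\ge0$.
\item[(ii)] If $\|\nabla\zeta_0\|^2_\infty<1/3$, there is $\delta>0$ with the following property. Given a compact $K\subset\Omega$ and $0\le t_0<t_1$, for all small $\epsilon$ and all $g$ with $\|g\|_{5,2}\le\delta$, the solution $\tilde u$ which equals $u_\epsilon(1+g)$ at time $t_0$ satisfies $|\tilde u|^2>2/3$ in $\epsilon^{-1}K\times[t_0,t_1]$.
\end{itemize}
\end{theorem}

Our last result requires neither a perturbation nor an assumption on the data.

\begin{theorem}\label{T3}
\textup{(i)} Suppose that \eqref{outer} has no subsonic solution. Then there exist $c<2/3$, $T>0$ and $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, no solution of \eqref{GL} satisfies $c\le|u|^2\le1$ in $\Omega_\epsilon\times[0,T]$. In particular there is no steady state with $|u|^2\ge c$.

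\textup{(ii)} Suppose that no divergence-free field $\jj$ in $\Omega$ satisfies both $\jj\cdot{\bf n}=j$ and $|\jj|\le j_c$. Then the same holds for every $c>0$, with $T$ and $\epsilon_0$ depending on $c$.
\end{theorem}

Part (i) proves the conjecture of \cite{ABGS2} in a class containing all the states constructed there. Part (ii) proves it for all states bounded away from zero whenever the necessary condition of \cite[Proposition 3]{ABGS2} fails. For currents between these two thresholds we do not exclude steady states whose density is positive but falls well below $2/3$. We also leave open the borderline case $\|\nabla\zeta\|_\infty^2=1/3$, and Theorem \ref{T2}(ii) says nothing about the boundary layer. We do not expect that the perturbation in (b) can be removed on this time scale, since smooth transonic solutions of \eqref{outer} are equilibria of \eqref{flow}.

The paper has three further sections. In Section 2 we study \eqref{flow}, show that it develops supersonic points, and prove Theorem \ref{T3}. Section 3 treats the inner problem. There we follow the instability of a supersonic wave far beyond the linear regime, until zeros appear. In Section 4 we combine the two approximations by a weighted estimate which needs no information on the boundary layer.

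\section{Outer approximation}

\subsection{Global solution of the outer problem}

We prove here the first assertion of Proposition \ref{P1}. The second is proved in Section 4.

By elliptic estimates for the Neumann problem, $P$ is bounded on $C^{k,\alpha}(\bar\Omega)$ for $k\geq1$, and on $W^{1,4}(\Omega)$. Thus \eqref{flow} is an ordinary differential equation in $C^{k,\alpha}$. Along its solutions $0<\rho\le1$ and $q$ is a gradient. By the usual product estimates, a solution can be continued as long as $\|q\|_\infty$ remains bounded.

Consider a bounded time interval. The first equation gives $\int_0^t\rho^2|q|^2\le C$ at every point. Differentiating it in $X$ gives
\[
\partial_t|\nabla\rho|^2+|q|^2|\nabla\rho|^2\le2|\nabla\rho|^2+4|\nabla q|^2,
\]
and hence $\int_0^t|q|^2|\nabla\rho|^2\le C+C\int_0^t|\nabla q|^2$. Consequently $M=\int_0^t\rho^2q$ satisfies, pointwise,
\[
|M|\le C,\qquad|\nabla M|^2\le C+C\int_0^t|\nabla q|^2.
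\]
Since $\sigma q=\sigma\nabla\zeta_0+t\nabla h-PM$, Minkowski's inequality yields $\|q(t)\|_{1,4}^2\le C+C\int_0^t\|q\|_{1,4}^2$. Gronwall's lemma and the Sobolev embedding now bound $\|q\|_\infty$. \qed

\subsection{Limits of approximate solutions}

The next lemma is a compensated compactness argument, in the spirit of those used for sonic-subsonic flows \cite{CDSW}.

\begin{lemma}\label{L:comp}
Let $0<c\le n_m\le1$, let $q_m$ be gradients bounded in $L^4(\Omega)$, and set $e_m=n_m+|q_m|^2-1$. Suppose that $P(n_mq_m)\to\nabla h$ in $L^2$, and that
\begin{equation}\label{signs}
\limsup\int_\Omega\psi\,n_me_m\le0\le\liminf\int_\Omega\psi\,e_m\qquad\text{for all }0\le\psi\in C_c^\infty(\Omega).
\end{equation}
Then there is a divergence-free $\jj$ with $\jj\cdot{\bf n}=j$ and $|\jj|\le j_c$. If moreover $(2/3-n_m)_+\to0$ in $L^2$, then \eqref{outer} has a subsonic solution.
\end{lemma}

\begin{proof}
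As $e_m$ is bounded in $L^2$, \eqref{signs} extends to all $0\le\psi\in L^2$. Along a subsequence $n_mq_m\rightharpoonup\jj$. Then $P\jj=\nabla h$, which means that $\Div\jj=0$ and $\jj\cdot{\bf n}=j$. From $|q|\le\frac{\sqrt3}2(|q|^2+\frac13)$ we get
\[
n_m|q_m|\le\tfrac{\sqrt3}2n_me_m+\tfrac{\sqrt3}2n_m(\tfrac43-n_m)\le\tfrac{\sqrt3}2n_me_m+j_c,
\]
so $|\jj|\le j_c$. We can therefore write $\jj=\bar n\bar q$ with $\bar n=1-|\bar q|^2\ge2/3$. It remains to prove that $\bar q$ is a gradient under the additional assumption.

Drop the index $m$ and set $d=n-\bar n$, $r=q-\bar q$. Then $e=d+2\bar q\cdot r+|r|^2$, and
\begin{align*}
(nq-\jj)\cdot r+\tfrac12de&=(n+\tfrac12d)|r|^2+2d\,\bar q\cdot r+\tfrac12d^2\\
&\ge\tfrac12(d+2\bar q\cdot r)^2+\tfrac32\big(n+\bar n-\tfrac43\big)|r|^2.
\end{align*}
The integral of $(nq-\jj)\cdot q$ tends to zero because $q$ is a gradient, and that of $(nq-\jj)\cdot\bar q$ by weak convergence. By \eqref{signs}, with $\psi=1$ and $\psi=\bar n$, we have $\limsup\int de\le0$. Finally $n+\bar n-\frac43\ge|d|-2(\frac23-n)_+$, and $\int(\frac23-n)_+|r|^2\to0$. Hence
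\[
\int_\Omega(d+2\bar q\cdot r)^2+|d||r|^2\to0,
\]
which implies $\int|d|^3\to0$. Thus $n_m\to\bar n$ strongly, and $q_m\rightharpoonup\jj/\bar n=\bar q$.
\end{proof}

\subsection{Supersonic points}

\begin{lemma}\label{L:super}
Suppose that \eqref{outer} has no subsonic solution, and that the solution of \eqref{flow} satisfies $\rho\ge c>0$ in $\Omega\times\R_+$. Let $t_m\to\infty$. Then there are $X\in\Omega$ and $(\rho_*,q_*)$ as in Proposition \ref{P2} such that, along a subsequence, $(\rho,q)(X,t_m+\cdot)\to(\rho_*,q_*)$ locally uniformly on $[0,\infty)$.
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}\int_\Omega\Big[\frac12\rho^2|q|^2+\frac14(1-\rho^2)^2-\nabla h\cdot q\Big]=-\int_\Omega\big[|\partial_t\rho|^2+\sigma|\partial_tq|^2\big].
\]
The energy on the left is bounded below, since $\rho\ge c$. Hence $\partial_t(\rho,q)(X,\cdot)\in L^2(\R_+)$ for all $X$ in a set $E$ of full measure. For $X\in E$ and every $S$, the oscillation of $(\rho,q)(X,\cdot)$ on $[t_m,t_m+S]$ tends to zero.

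Set $n_m=\rho^2(\cdot,t_m)$ and $q_m=\int_{t_m}^{t_m+1}q\,dt$. Integrating $\partial_t\log\rho=1-\rho^2-|q|^2$ over $[t_m,t_m+1]$ shows that $\int_{t_m}^{t_m+1}|q|^2dt$ is uniformly bounded, and then that $e_m\to0$ on $E$. Likewise $\int_{t_m}^{t_m+1}\rho^2q\,dt-n_mq_m\to0$ boundedly on $E$. Integrating the second equation of \eqref{flow} thus gives $P(n_mq_m)\to\nabla h$ in $L^2$. By Lemma \ref{L:comp}, $(2/3-n_m)_+$ does not tend to zero everywhere on $E$. Any $X\in E$ with $\liminf n_m(X)<2/3$ has the required property.
\end{proof}

\subsection{Non-existence of purely superconducting solutions}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u=|u|e^{i\chi}$ solve \eqref{GL} with $0<c\le|u|^2\le1$ on $[0,T]$, where $T\ge2$. Write $\langle\cdot\rangle=\epsilon^2\int_{\Omega_\epsilon}$, and set
\[
f=\partial_tu+i\phi u,\qquad\mathcal D=\langle|f|^2+\sigma|\nabla\phi|^2\rangle.
\]
Take $H\in C_c^\infty(\Omega,\R^2)$, and evaluate $H$, $\Div H$ and $\nabla h$ at $\epsilon x$. By \eqref{phi}, the quantity $\mathcal F=\langle\frac12|\nabla u|^2+\frac14(1-|u|^2)^2-H\cdot\nabla\chi\rangle$ satisfies
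\[
\mathcal F'=-\mathcal D-\langle(\nabla h-H)\cdot\nabla\phi\rangle+\epsilon\langle(\partial_t\chi+\phi)\Div H\rangle.
\]
As $\partial_t\chi+\phi=\Im(f/u)$, this gives $\mathcal F'\le-\frac12\mathcal D+C\|\nabla h-H\|_2^2+C_H\epsilon^2$. Now $\mathcal F\ge-C_H$. Also $\mathcal F\le C_H$ at some time in $(0,1)$, because $\frac12\langle|u|^2\rangle'=\langle|u|^2-|u|^4-|\nabla u|^2\rangle$. Therefore
\begin{equation}\label{diss}
\inf_{0<t<T}\mathcal D\le C\|\nabla h-H\|_2^2+C_H(\epsilon^2+T^{-1}).
\end{equation}

If the theorem fails, there are such solutions with $\epsilon_m\to0$ and $T_m\to\infty$. In case (i) their lower bounds tend to $2/3$, and in case (ii) the lower bound is fixed. Since $H$ is arbitrary, \eqref{diss} provides times at which $\mathcal D\to0$. At these times we regard $n_m=|u|^2$ and $q_m=\nabla_x\chi$ as functions of $X$, and check the hypotheses of Lemma \ref{L:comp}.

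By the equation, $\langle|\Delta u|^2\rangle$ is bounded. The $H^2$ estimate for the Neumann problem and the inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{2,2}$ hold in $\Omega_\epsilon$ uniformly for $\epsilon\le1$, so $q_m$ is bounded in $L^4(\Omega)$. By \eqref{phi}, $P(n_mq_m)\to\nabla h$. Finally,
\[
e_m=\Delta_x\log|u|+\big|\nabla_x\log|u|\big|^2-\Re(f/u),\qquad n_me_m=\tfrac12\Delta_x|u|^2-\big|\nabla_x|u|\big|^2-\Re(\bar uf).
\]
As $\Delta_x=\epsilon^2\Delta_X$, \eqref{signs} follows. Lemma \ref{L:comp} now contradicts the hypothesis in both cases.
\end{proof}

\section{Inner approximation}

For $k\ge5$, \eqref{inner} is a semilinear heat system for $(v-\rho^0,b)$. Its lower order terms map $H^k$ polynomially into $H^{k-1}$, with coefficients that are polynomials in $(\rho^0,q^0)$. Hence $H^k$ solutions exist locally. On compact time intervals they persist, and vary continuously, under small changes of the data in $H^k$ and of $(\rho^0,q^0)$ in the uniform norm. A vortex pair survives such changes.

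Until Section 3.5 we are in the setting of Proposition \ref{P2}. After a rotation, the background is $q_*{\bf e}_1$ with $q_*>0$, and we put $J=\rho_*^2q_*$. We first find a homogeneous solution which leaves the plane wave and collapses at the fixed total current $J$. A periodic disturbance of this solution then produces a zero. Finally we confine the construction to a thin region lying across the flow, where the current is indeed almost fixed.

\subsection{Solutions emanating from the plane wave}

With $U=(\Re v-\rho_*,\Im v,b)$, we write \eqref{inner} as
\begin{equation}\label{U}
\partial_tU=LU+N(U).
\end{equation}
Here $L$ is a multiplier with symbol $L(\xi)=-|\xi|^2I+\OO(\langle\xi\rangle)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The map $N$ is a sum of quadratic and cubic monomials in $(U,\nabla U)$, some followed by $P_0$. We give the symbol of $P_0$ the value ${\bf e}_1\otimes{\bf e}_1$ at $\xi=0$. For periodic functions of $x=x_1$, with $A$ parallel to ${\bf e}_1$, \eqref{U} then reads
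\begin{equation}\label{1d}
v_t=v_{xx}+2iAv_x+(1-A^2-|v|^2)v,\qquad A_t=A_{xx}+\sigma^{-1}\big(J-\Im(\bar vv_x)-|v|^2A\big).
\end{equation}
We use two families of norms, with parameters $\Lambda\ge1$ and $\nu>0$:
\begin{align}
\|f\|_{(s)}&=\sum_m\langle m\kappa\rangle^s\Lambda^{|m|}|f_m|&&\text{for }f=\sum_mf_me^{im\kappa x_1},\label{normP}\\
\|f\|_{(s)}&=\|\langle\xi\rangle^s\hat f\|_1+\nu\|\langle\xi\rangle^s\hat f\|_\infty&&\text{for }f=\int_{\R^2}\hat f(\xi)e^{i\xi\cdot x}d\xi.\label{normW}
\end{align}
For $s\ge0$ both satisfy $\|fg\|_{(s)}\le C\|f\|_{(s)}\|g\|_{(s)}$, with $C$ independent of $\Lambda$ and $\nu$. So for $s\ge1$ and $\|U\|_{(s)},\|U'\|_{(s)}\le r$,
\begin{equation}\label{N}
\|N(U)-N(U')\|_{(s-1)}\le C(r+r^2)\|U-U'\|_{(s)}.
\end{equation}
The following form of the Lyapunov--Perron construction (cf.\ \cite{He}) needs no spectral gap.

\begin{lemma}\label{L:shadow}
Given $s\ge1$, $\gamma,M>0$ and $T\in\R$, there are $\eta_0,C>0$, independent of $\Lambda$ and $\nu$, with the following property. Suppose that $U^a$ and $R=\partial_tU^a-LU^a-N(U^a)$ satisfy, for some $\eta\le\eta_0$,
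\[
\|U^a(t)\|_{(s)}\le Me^{\gamma t},\qquad\|R(t)\|_{(s-1)}\le\eta e^{\gamma t}\qquad(t\le T).
\]
Then \eqref{U} has a solution on $(-\infty,T]$ with $\|U-U^a\|_{(s)}\le C\eta e^{\gamma t/2}$ and $P_0b=b$.
\end{lemma}

\begin{proof}
For large $|\xi|$ we have $|e^{tL(\xi)}|\le e^{-t|\xi|^2/2}$, and we set $\Pi(\xi)=0$. The remaining matrices $L(\xi)$ lie in a compact set. For each matrix of that set choose a number in $(\gamma/2,3\gamma/4)$ which is not the real part of an eigenvalue. For all nearby matrices, take the Riesz projection onto the spectrum to the right of this number. A finite covering gives measurable projections $\Pi(\xi)$, commuting with $L(\xi)$, such that
\begin{align*}
\langle\xi\rangle|e^{tL}(I-\Pi)|&\le C(1+t^{-1/2})e^{3\gamma t/4}&&(t>0),\\
\langle\xi\rangle|e^{tL}\Pi|&\le Ce^{\gamma t/2}&&(t\le0).
\end{align*}
We may take $\Pi(-\xi)=\overline{\Pi(\xi)}$, so that real functions remain real.

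Let $F(z)=N(U^a+z)-N(U^a)-R$. For $t\le T_0\le\min\{0,T\}$ we solve
\[
z(t)=\int_{-\infty}^te^{(t-t')L}(I-\Pi)F(z)\,dt'-\int_t^{T_0}e^{(t-t')L}\Pi F(z)\,dt'
\]
in the unit ball of the norm $[z]=\sup_{t\le T_0}e^{-\gamma t/2}\|z(t)\|_{(s)}$. By \eqref{N}, $\|F(z)-F(z')\|_{(s-1)}\le Ce^{\gamma t}[z-z']$. Hence the right-hand side has Lipschitz constant at most $Ce^{\gamma T_0/2}$, and norm at most $C\eta$ at $z=0$. Fixing $T_0$ sufficiently negative, we obtain a fixed point with $[z]\le C\eta$.

On $[T_0,T]$ we solve forward in time, using \eqref{N}, the bound $\langle\xi\rangle|e^{tL}|\le Ct^{-1/2}$ for bounded $t$, and Gronwall's lemma. Set $U=U^a+z$. The field $(I-P_0)b$ solves the heat equation and tends to zero as $t\to-\infty$, so it vanishes.
\end{proof}

\subsection{The homogeneous solution}

In Sections 3.2 and 3.3, $(\rho,q)$ denotes a solution of \eqref{1d} independent of $x$:
\begin{equation}\label{ode}
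\rho'=\rho(1-\rho^2-q^2),\qquad\sigma q'=J-\rho^2q.
\end{equation}
Fix $\kappa>0$ with $\kappa^2<6q_*^2-2$. In particular $\kappa<2$. Set
\[
M_\kappa=\begin{pmatrix}-\kappa^2-2\rho^2&2q\\2q(\kappa^2+\rho^2/\sigma)&-\kappa^2-\rho^2/\sigma\end{pmatrix}.
\]

\begin{lemma}\label{L:ode}
There is a positive solution of \eqref{ode} on $\R$ such that $q\to\infty$ and $\rho^2q\to0$ as $t\to\infty$. Along it, $y'=M_\kappa y$ has a solution $y=(\alpha,\beta)$ with $\alpha,\beta>0$. For some $\gamma>0$, $(\rho-\rho_*,q-q_*,\alpha,\beta)=\OO(e^{\gamma t})$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
At $(\rho_*,q_*)$, both $M_0$ and $M_\kappa$ have negative determinant and positive off-diagonal entries. Each thus has a positive eigenvalue with a positive eigenvector. The linearization of \eqref{ode} in the variables $(-\log\rho,q)$ is $M_0$. Take the branch of the unstable manifold along which $y_0=(-\rho'/\rho,q')$ is positive near $t=-\infty$. As $y_0'=M_0y_0$ and the off-diagonal entries are positive, $y_0$ stays positive. So $\rho$ decreases, $0<q'\le J/\sigma$, and the solution is global.

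If $q$ were bounded, it would converge to a root of $q(1-q^2)=J$ larger than $q_*$, and there is none. Thus $q\to\infty$, and $(\rho^2q)'\le-\rho^2q$ for large $t$.

Since $M_\kappa$ converges exponentially as $t\to-\infty$, Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL} gives a solution asymptotic to the unstable mode of the limiting matrix. It is positive near $-\infty$, and hence everywhere.
\end{proof}

\subsection{A phase slip in the one-dimensional problem}

\begin{lemma}\label{L:slip}
The system \eqref{1d} has a smooth $2\pi/\kappa$-periodic solution $U^p$ on an interval $(-\infty,T]$ with the following properties. For some $\gamma>0$, $U^p$ and each of its derivatives are $\OO(e^{\gamma t})$. There is a closed rectangle $\mathcal R\subset\R\times(-\infty,T)$ on whose boundary $v$ does not vanish and has degree $\pm1$.
\end{lemma}

\begin{proof}
We fix a large $t_1$, then a small $\eta$, and finally let $\Lambda\to\infty$. All constants are independent of $\Lambda$.

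\medskip\noindent\emph{Step 1: The solution for $t\le t_1$.}
Let $\tilde\beta$ solve $\tilde\beta'=-\kappa^2\tilde\beta-\sigma^{-1}\rho^2(\beta-2q\alpha)$ with $\tilde\beta=\OO(e^{\gamma t})$ at $-\infty$. Set
\[
v^a=\rho+\frac\eta\Lambda\rho\Big(-\alpha\cos\kappa x+i\frac{\beta-\tilde\beta}\kappa\sin\kappa x\Big),\qquad A^a=q+\frac\eta\Lambda\tilde\beta\cos\kappa x.
\]
Substitution shows that the terms of order $\eta$ solve the linearization of \eqref{1d} about $(\rho,q)$. In the norm \eqref{normP} they are $\OO(\eta e^{\gamma t})$, so the residual is $\OO(\eta^2e^{\gamma t})$. Lemma \ref{L:shadow} with $s=1$ gives a solution on $(-\infty,t_1]$ within $\OO(\eta^2e^{\gamma t/2})$ of $(v^a,A^a)$. Since $\Lambda>1$, the norm controls all derivatives in $x$, and the equation controls those in $t$. This proves the decay, with $\gamma/2$ in place of $\gamma$.

\medskip\noindent\emph{Step 2: A change of gauge.}
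Let $Q(t)$ be the mean of $A$, and let $\partial^{-1}$ be the multiplier equal to $(im\kappa)^{-1}$ for $m\ne0$ and to $0$ for $m=0$. Move the origin of time to $t_1$. Define $r$ by $r'=(1-Q^2)r$, $r(0)=\rho(0)$, and put $\vartheta=\partial^{-1}A$ and $G=r^{-1}ve^{i\vartheta}$. In terms of Fourier coefficients, \eqref{1d} becomes
\begin{equation}\label{G}
G_m'=-(m^2\kappa^2+2m\kappa Q)G_m+F_m,\qquad\sigma Q'=J-r^2\iota_0,
\end{equation}
where
\[
\iota=Q|G|^2+\Im(\bar GG_x),\qquad F=-r^2\big(|G|^2+i\sigma^{-1}\partial^{-1}\iota\big)G.
\]
Conversely, a solution of \eqref{G} gives one of \eqref{1d}, since $\vartheta$ is recovered from the linear equation $\vartheta_t=\vartheta_{xx}-\sigma^{-1}r^2\partial^{-1}\iota$.

Let $\Lambda(t)=\Lambda\exp(-2\kappa\int_0^tQ)$. Denote by $|\cdot|_t$ the norm \eqref{normP} with $s=1$ and parameter $\max\{\Lambda(t),1\}$. In this norm $F$ is a polynomial map of $G$, so the solution continues while $|G|_t$ is bounded. We work on the maximal interval on which $|G|_t\le10$, and check that this bound is not reached. On it, as long as $Q\ge1$,
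\begin{equation}\label{F}
r^2|\iota_0|+|F|_t\le\mu,\qquad|F-F_0|_t\le\mu|G-G_0|_t,\qquad\mu:=C_0(\sigma,\kappa)r^2Q.
\end{equation}
By Lemma \ref{L:ode} we can choose $t_1$ so that, for small $\eta$, $\mu(0)<\min\{J/2,10^{-2}\}$ and $Q(0)$ is as large as we wish. While $\mu\le J/2$ we have $|\sigma Q'-J|\le J/2$ and $\mu'/\mu=2-2Q^2+Q'/Q\le-Q^2$. These inequalities therefore persist, and for some $c>0$
\begin{equation}\label{mu}
Q(0)+ct\le Q(t)\le C(1+t),\qquad\mu(t)\le10^{-2}e^{-(\kappa^2+1)t-ct^3}.
\end{equation}

\medskip\noindent\emph{Step 3: The first harmonic.}
By Step 1, in the norm $|\cdot|_0$,
\[
G(0)=1-\frac\eta{2\Lambda}\Big[\Big(\alpha+\frac\beta\kappa\Big)e^{-i\kappa x}+\Big(\alpha-\frac\beta\kappa\Big)e^{i\kappa x}\Big]+\OO(\eta^2).
\]
Put $\eta_1=|G(0)-G_0(0)|_0$ and $y(t)=\langle\kappa\rangle\Lambda(t)e^{\kappa^2t}G_{-1}(t)$. Since $\alpha,\beta>0$, we can fix $\eta$ so that
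\[
|G_0(0)-1|\le\tfrac1{10},\qquad\eta_1\le\tfrac1{10},\qquad|y(0)|\ge\tfrac13\eta_1,
\]
with $\eta_1$ bounded away from zero uniformly in $\Lambda$.

Define $T_1$ by $\Lambda(T_1)=1$. By \eqref{mu}, $T_1\to\infty$ as $\Lambda\to\infty$. On $[0,T_1]$ the linear part of \eqref{G} does not increase $|\cdot|_t$. Hence \eqref{F} and \eqref{mu} give $|G-G_0|_t\le2\eta_1$, and then $|y'|\le2\eta_1\mu e^{\kappa^2t}$. Thus
\begin{equation}\label{step3}
|G_0-1|\le\tfrac15,\qquad|G-G_0|_t\le2\eta_1,\qquad\tfrac14\eta_1\le|y|\le2\eta_1\qquad\text{on }[0,T_1].
\end{equation}

\medskip\noindent\emph{Step 4: The zero.}
Let $\tau=T_1/3$, and let $H$ solve the first equation of \eqref{G} with the same $Q$, with $F=0$, and with $H(\tau)=G(\tau)$. Then
\[
H_0=G_0(\tau),\qquad H_{-1}(t)=\langle\kappa\rangle^{-1}y(\tau)\ell(t),\qquad\ell(t):=e^{-\kappa^2t}/\Lambda(t).
\]
We have $\ell(T_1)=e^{-\kappa^2T_1}$, and $\ell'/\ell=2\kappa Q-\kappa^2\ge cT_1$ for $t\ge T_1$. By \eqref{step3}, the increasing function $|H_{-1}/H_0|$ thus takes the values $1/2$ and $2$ at times $T_-<T_+$ in $[T_1,T_1+C]$.

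On $[T_1,T_+]$ we have $\Lambda(t)^{-1}\le Ce^{\kappa^2t}$ and $t-\tau\ge2t/3$. For $m\le-2$ it follows that
\[
|H_m(t)|=|G_m(\tau)|\Big(\frac{\Lambda(\tau)}{\Lambda(t)}\Big)^{|m|}e^{-m^2\kappa^2(t-\tau)}\le|G_m(\tau)|\Lambda(\tau)^{|m|}\big(Ce^{-\kappa^2t/3}\big)^{|m|}.
\]
For $m\ge1$ we have $|H_m(t)|\le|G_m(\tau)|e^{-2\kappa^2t/3}$.

It remains to compare $G$ with $H$. At $t=T_1$, $|G-H|_t\le\int_\tau^{T_1}\mu\le e^{-c\tau^3}$. On $[T_1,T_+]$ the growth rates in \eqref{G} are at most $Q^2\le CT_1^2$, so there $|G-H|_t\le Ce^{CT_1^2-c\tau^3}$. Altogether,
\[
\sup_{T_1\le t\le T_+}\big|G-H_0-H_{-1}e^{-i\kappa x}\big|_t\to0\qquad\text{as }\Lambda\to\infty.
\]
In particular $|G|_t\le\frac65(1+2\sqrt5)+o(1)<10$. The solution therefore exists up to some time $T>T_+$, and it is smooth by parabolic regularity.

Choose $x_*$ with $H_{-1}e^{-i\kappa x_*}/H_0>0$, and let $\mathcal R=[x_*,x_*+2\pi/\kappa]\times[T_-,T_+]$. The function $H_0+H_{-1}e^{-i\kappa x}$ has modulus at least $2/5$ on $\partial\mathcal R$. It has exactly one zero inside, which is nondegenerate. For large $\Lambda$, $G$ thus has degree $\pm1$ on $\partial\mathcal R$, and so does $v=rGe^{-i\vartheta}$.
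\end{proof}

\subsection{A vortex pair in the plane}

\begin{proof}[Proof of Proposition \ref{P2}]
\emph{Step 1: Localization.} We delay the solution of Lemma \ref{L:slip} by an amount depending on position. For small $\lambda>0$ set
\[
U^a(x,t)=U^p(x_1,t-|Y|^2),\qquad Y=(\lambda x_1,\lambda^2x_2),\qquad t\le T.
\]
We use the norm \eqref{normW} with $s=k+2$ and $\nu=\lambda^4$.

Let $f(x_1,t)$ be periodic, with $f$ and all its derivatives $\OO(e^{\gamma t})$. For every $l$, the functions $Y\mapsto\langle m\rangle^le^{-\gamma t}f_m(t-|Y|^2)$, with $m\in\mathbb Z$ and $t\le T$, form a bounded set in the Schwartz class. For $\psi$ in such a set,
\[
\psi(Y)e^{im\kappa x_1}=\int\hat\psi(p)e^{i\xi\cdot x}dp,\qquad\xi=(m\kappa+\lambda p_1,\lambda^2p_2).
\]
The two terms of \eqref{normW} are thus $\OO(\langle m\rangle^s)$ and $\OO(\nu\lambda^{-3}\langle m\rangle^s)=\OO(\lambda\langle m\rangle^s)$. Summing over $m$ gives $\|U^a\|_{(s)}\le Me^{\gamma t}$, with $M$ independent of $\lambda$.

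In the residual, the terms in which a derivative falls on $Y$ are $\OO(\lambda e^{\gamma t})$ for the same reason. By \eqref{1d}, the only other term is
\[
\sigma^{-1}(P_0-I)\big[f(x_1,t-|Y|^2){\bf e}_1\big],\qquad f=\Im(\bar vv_x)+|v|^2A-J,
\]
with $f$ computed from $U^p$. Now
\[
|(P_0(\xi)-I){\bf e}_1|=\frac{|\xi_2|}{|\xi|}\le\min\Big\{1,\Big(\frac{\lambda|p_2|}{|p_1+m\kappa/\lambda|}\Big)^{1/2}\Big\},
\]
and the integral of the right side against $\langle p\rangle^s|\hat\psi(p)|$ is $\OO(\lambda^{1/2})$, uniformly in $m$. Hence $\|R\|_{(s-1)}\le C\lambda^{1/2}e^{\gamma t}$. Lemma \ref{L:shadow} gives a solution $U$ with $\|U(T)-U^a(T)\|_\infty\le C\lambda^{1/2}$.

The map $x\mapsto(x_1,T-|Y|^2)$ sends the half-planes $\{x_2>0\}$ and $\{x_2<0\}$ diffeomorphically, with opposite orientations, onto $\{t<T-\lambda^2x_1^2\}$. For small $\lambda$ this set contains $\mathcal R$. Then $v(T)$ has degrees $1$ and $-1$ on the boundaries of the two preimages of $\mathcal R$. We fix such a $\lambda$, and record that
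\begin{equation}\label{decay}
|\hat U(\xi,t)|\le C\langle\xi\rangle^{-k-2}e^{\gamma t/2}\qquad(t\le T).
\end{equation}

\medskip\noindent\emph{Step 2: The initial perturbation.}
Let $S$ be large and $t_*=T-S$. Since $P_0b=b$, the part of $b(t_*)$ with frequencies $|\xi|\ge e^{-KS}$ is the gradient of some $\theta\in L^2$. By \eqref{decay},
\[
\|\theta\|_{k+1,2}\le C(1+KS)^{1/2}e^{-\gamma S/2},\qquad\|b(t_*)-\nabla\theta\|_{k,2}\le Ce^{-KS}.
\]
As $U$ is bounded in $H^k$, small deviations from it grow by at most a fixed factor per unit time. For a suitable $K$ and all large $S$, the solution with data $(v(t_*),\nabla\theta)$ at time $t_*$ therefore still has a vortex pair at time $T$.

The system \eqref{inner} is invariant under $(v,b)\mapsto(ve^{i\theta},b-\nabla\theta)$ when $\partial_t\theta=\Delta\theta$. So the data $(v(t_*)e^{i\theta},0)$ also lead to a vortex pair after time $S$. The function $g=\rho_*^{-1}v(t_*)e^{i\theta}-1$ tends to zero in $H^k$ as $S\to\infty$. We fix $S$ with $\|g\|_{k,2}<\delta$ and replace $g$ by a close approximation in $C_c^\infty$.
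\end{proof}

\subsection{Subsonic waves}

\begin{lemma}\label{L:sub}
Let $q_1^2<1/3$, and let $(\rho^0,q^0)\equiv(\rho,q)$ be constant, with $|q|\le q_1$ and $\rho^2=1-|q|^2$. There is $\delta(q_1,\sigma)>0$ such that, for $\|g\|_{5,2}\le\delta$, the $H^5$ solution of \eqref{inner} with data $(\rho(1+g),0)$ is global and satisfies $|v|^2>2/3$.
\end{lemma}

\begin{proof}
Write $v=\rho e^{w+i\chi}$ and $p=b+\nabla\chi$. Then $(w,p)$ solves the closed system
\begin{align*}
\partial_tw&=\Delta w+|\nabla w|^2+1-\rho^2e^{2w}-|q+p|^2,\\
\partial_tp&=\Delta p+2\nabla\big(\nabla w\cdot(q+p)\big)-\sigma^{-1}\rho^2P_0\big(e^{2w}(q+p)-q\big).
\end{align*}
Given $(w,p)\in H^5\times H^4$, one recovers $\chi$ and $b$ in $H^5$ from linear heat equations. The field $p$ is curl-free. On $y=(\hat w,\hat p\cdot\xi/|\xi|)$ the linearization acts as $-\mathrm{diag}(1,|\xi|^2+\rho^2/\sigma)\,\Sigma$, where
\[
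\Sigma=\begin{pmatrix}|\xi|^2+2\rho^2&2q\cdot\xi/|\xi|\\2q\cdot\xi/|\xi|&1\end{pmatrix}.
\]
Since $2\rho^2-4|q|^2\ge2-6q_1^2>0$, $\Sigma$ is comparable with $\mathrm{diag}(\langle\xi\rangle^2,1)$. It follows that $(\Sigma y\cdot\bar y)'\le-c\langle\xi\rangle^2\,\Sigma y\cdot\bar y$ along the linear flow. The linear semigroup thus decays exponentially in $H^5\times H^4$, and maps $H^4\times H^3$ into that space with norm at most $Ct^{-1/2}e^{-ct}$. The remaining terms define a smooth map from $H^5\times H^4$ to $H^4\times H^3$ which vanishes to second order at the origin. By Duhamel's formula, small data give global solutions with $\|w\|_{5,2}\le C\delta$.
\end{proof}

\section{Uniform approximation}

Let $x_\epsilon$ be points such that $\epsilon x_\epsilon\to X\in\Omega$, and set
\[
\omega(x)=\langle x-x_\epsilon\rangle^{-3/2},\qquad\|f\|_\omega^2=\int_{\Omega_\epsilon}\omega|f|^2.
\]
Then $|\nabla\omega|\le C\omega$, and
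\begin{equation}\label{omega}
\int_{\partial\Omega_\epsilon}\omega\le C\epsilon^{1/2},\qquad\int_{\Omega_\epsilon}\omega\le C\epsilon^{-1/2}.
\end{equation}
The weight decays fast enough to make the boundary negligible. It also decays slowly enough for $P$ to be bounded, as in Stein's theorem on power weights \cite{St}.

\begin{lemma}\label{L:P}
We have $\|Pf\|_\omega\le C\|f\|_\omega$, with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
Let $E_0=\{|x-x_\epsilon|<1\}$ and $E_l=\Omega_\epsilon\cap\{2^{l-1}\le|x-x_\epsilon|<2^l\}$. If $l\ge1$ and $E_l\ne\emptyset$, the disc of radius $c2^l$ about $x_\epsilon$ lies in $\Omega_\epsilon\setminus E_l$, for some $c=c(X,\Omega)>0$. For $f$ supported in $E_l$, $Pf$ is harmonic in that disc, so $|Pf|\le C2^{-l}\|f\|_2$ in the disc of half the radius. Hence the norm of $1_{E_m}P1_{E_l}$ on $L^2$ is at most $C2^{-|l-m|}$ for $m\le l$. By self-adjointness the same holds for $m>l$. Since $\omega^{1/2}$ is comparable with $2^{-3l/4}$ on $E_l$, Schur's test completes the proof.
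\end{proof}

Write $u=ve^{i\theta}$, where now $\partial_t\theta=-\phi$. Put $A=\nabla\theta$ and $\nabla_A=\nabla+iA$. By \eqref{phi}, the system \eqref{GL} becomes
\begin{equation}\label{temporal}
\partial_tv=\nabla_A^2v+(1-|v|^2)v,\qquad\sigma\partial_tA=(\nabla h)(\epsilon x)-P\,\Im(\bar v\nabla_Av),
\end{equation}
with ${\bf n}\cdot\nabla_Av=0$ on $\partial\Omega_\epsilon$. The next estimate uses no bound on the exact solution other than $|v|\le M$. In particular, that solution may have vortices.

\begin{lemma}\label{L:stab}
Let $(v,A)$ solve \eqref{temporal} on $[t_0,t_1]$. Let $(V,B)$ satisfy the same equations with errors $R_1$ and $R_2$, and with no boundary condition. Suppose that $|v|,|V|,|\nabla_BV|\le M$. Then $w=v-V$ and $a=A-B$ satisfy
\[
\sup_t\|(w,a)\|_\omega^2+\int_{t_0}^{t_1}\|\partial_ta\|_\omega^2\le C\Big(\|(w,a)(t_0)\|_\omega^2+\int_{t_0}^{t_1}\|(R_1,R_2)\|_\omega^2+\epsilon^{1/2}\Big),
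\]
with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
Let $Z=\nabla_Av-\nabla_BV=\nabla_Aw+iaV$. With the real scalar product,
\[
\nabla_Av\cdot\nabla_Aw-\nabla_BV\cdot\nabla_Bw=|Z|^2-Z\cdot iaV+\nabla_BV\cdot iaw.
\]
Multiply the equation for $w$ by $\omega w$ and integrate by parts. The term containing $\nabla\omega$ is at most $C\|Z\|_\omega\|w\|_\omega$. The boundary term is at most $2M^2\int_{\partial\Omega_\epsilon}\omega$. By \eqref{omega} we obtain
\[
\frac d{dt}\|w\|_\omega^2+\|Z\|_\omega^2\le C\big(\|w\|_\omega^2+\|a\|_\omega^2+\|R_1\|_\omega^2+\epsilon^{1/2}\big).
\]
The two currents differ by $\Im(\bar vZ+\bar w\nabla_BV)$. Hence, by Lemma \ref{L:P},
\[
\|\partial_ta\|_\omega\le C(\|Z\|_\omega+\|w\|_\omega+\|R_2\|_\omega).
\]
The result follows from Gronwall's lemma.
\end{proof}

\begin{lemma}\label{L:limit}
Let $0\le t_0<t_1$ and $g_\epsilon\rightharpoonup g$ in $H^5(\R^2)$. Suppose that \eqref{inner}, with $(\rho^0,q^0)=(\rho,q)(X,\cdot)$, has an $H^5$ solution $(v,b)$ on $[t_0,t_1]$ with data $(\rho^0(t_0)(1+g),0)$. Let $\tilde u_\epsilon$ be the solution of \eqref{GL} which equals $u_\epsilon(1+g_\epsilon(\cdot-x_\epsilon))$ at time $t_0$. Then
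\[
|\tilde u_\epsilon(x_\epsilon+x,t)|\to|v(x,t)|\qquad\text{locally uniformly in }\R^2\times[t_0,t_1].
\]
Moreover, for some real constants $c_\epsilon$ and a continuous real function $\theta$, we have $e^{-ic_\epsilon}\tilde u_\epsilon(x_\epsilon+\cdot,t_1)\to v(t_1)e^{i\theta}$ locally uniformly.
\end{lemma}

\begin{proof}
Extend $\tilde u_\epsilon$ by $u_\epsilon$ for $t<t_0$. Let $\theta_\epsilon=\zeta_0(\epsilon x)/\epsilon-\int_0^t\phi$, $v_\epsilon=\tilde u_\epsilon e^{-i\theta_\epsilon}$ and $A_\epsilon=\nabla\theta_\epsilon$. At time $t_0$ the function $v_\epsilon$ is multiplied by $1+g_\epsilon$, while $A_\epsilon$ is continuous.

\medskip\noindent\emph{Step 1: Before the perturbation.}
On $[0,t_0]$ take $(V,B)=(\rho,q)(\epsilon x,t)$. The initial error vanishes, $R_1=\OO(\epsilon)$ uniformly, and $R_2=0$. By \eqref{omega}, the right side in Lemma \ref{L:stab} is $\OO(\epsilon^{1/2})$.

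\medskip\noindent\emph{Step 2: After the perturbation.}
Let $\Gamma=\int_{t_0}^t\Div b$, $\psi=ve^{i\Gamma}-\rho^0$ and $\beta=b-\nabla\Gamma$. Then $(\psi,\beta)\in C([t_0,t_1],H^3)$. The pair $(\rho^0+\psi,q^0+\beta)$ solves the first equation of \eqref{temporal} in $\R^2$. As $b$ is curl-free,
\[
\sigma\partial_t\beta=-P_0F,\qquad F=\Im(\bar v\nabla v)+|v|^2(q^0+b)-(\rho^0)^2q^0\in C([t_0,t_1],L^2).
\]
Evaluate $\psi$, $\beta$ and $F$ at $x-x_\epsilon$, and define the uniform approximation
\[
V=\rho(\epsilon x,t)+\psi,\qquad B=q(\epsilon x,t)+\beta.
\]
Both $V$ and $\nabla_BV$ are uniformly bounded. Consider $R_1$ and $R_3=\Im(\bar V\nabla_BV)-\rho^2q-F$. Apart from terms containing spatial derivatives of $(\rho,q)$, they vanish when $(\psi,\beta)=0$, and also when $(\rho,q)=(\rho^0,q^0)$. Hence
\[
|R_1|+|R_3|\le C\epsilon+C|\epsilon x-X|\big(|\psi|+|\nabla\psi|+|\beta|+|\nabla\beta|\big).
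\]
By \eqref{omega} and dominated convergence, $\int\|(R_1,R_3)\|_\omega^2dt\to0$.

Next, $R_2=PR_3+PF-P_0F$. If $F=\nabla f_1+\nabla^\perp f_2$ with $f_1,f_2\in C_c^\infty(\R^2)$, then $PF=P_0F$ in $\Omega_\epsilon$ for small $\epsilon$. Such fields are dense in $L^2$, so $\int\|R_2\|_\omega^2dt\to0$. Finally, the error at time $t_0$ tends to zero, by Step 1 and the compact embedding of $H^5(\R^2)$ in $L^2(\langle x\rangle^{-3/2}dx)$. Lemma \ref{L:stab} gives
\begin{equation}\label{L2}
(v_\epsilon,A_\epsilon)(x_\epsilon+\cdot,t)\to(ve^{i\Gamma},q^0+\beta)\quad\text{in }L^2_{\rm loc},\text{ uniformly on }[t_0,t_1].
\end{equation}
It also shows that $\nabla\phi=-\partial_tA_\epsilon$ is bounded in $L^2(D\times(0,t_1))$, for every disc $D$ of fixed radius about $x_\epsilon$.

\medskip\noindent\emph{Step 3: Uniform convergence.}
After multiplying $\tilde u_\epsilon$ by a phase depending only on $t$, we may assume that $\phi$ has zero mean in $D$. Then $\phi$ is bounded in $L^2(0,t_1;L^8(D))$. For a cutoff $\Upsilon\in C_c^\infty(D)$, we thus have $(\partial_t-\Delta)(\Upsilon\tilde u_\epsilon)=f_1+\Div f_2$ for $t\ne t_0$, with $f_1$ bounded in $L^2_tL^8_x$ and $f_2$ bounded in $L^\infty$. For bounded $t$,
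\[
\|e^{t\Delta}f_1\|_{C^{1/2}}\le Ct^{-3/8}\|f_1\|_8,\qquad\|e^{t\Delta}\Div f_2\|_{C^{1/2}}\le Ct^{-3/4}\|f_2\|_\infty.
\]
The data \eqref{data} and the factors $1+g_\epsilon$ are uniformly Lipschitz. So $\Upsilon\tilde u_\epsilon(t)$ is bounded in $C^{1/2}$, uniformly in $t$ and $\epsilon$. Together with \eqref{L2}, this proves the first assertion. By \eqref{L2} and Poincar\'e's inequality, $\theta_\epsilon(x_\epsilon+\cdot,t_1)$ converges in $L^2_{\rm loc}$, up to constants, to a potential of $q^0+\beta$. The second assertion follows in the same way.
\end{proof}

Taking $t_0=0$ and $g_\epsilon=0$, with arbitrary points $x_\epsilon$, completes the proof of Proposition \ref{P1}.

\begin{proof}[Proof of Theorem \ref{T1}]
If $\inf_{\Omega\times\R_+}\rho=0$, then (a) follows from Proposition \ref{P1}. Suppose that $\inf\rho>0$ and that (b) fails for some $k$ and $\delta$. We may assume that $k\ge5$. For every $m$ there is then a time $t_0=t_m\ge m$ for which no $X$, $g$ and $S\le m$ have the stated property.

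Lemma \ref{L:super} gives a subsequence, a point $X$ and a supersonic pair $(\rho_*,q_*)$. Let $g$ and $S$ be given by Proposition \ref{P2} for this pair. The backgrounds $(\rho,q)(X,t_m+\cdot)$ converge to $(\rho_*,q_*)$ uniformly on $[0,S]$. By continuous dependence, for large $m$ the solution of \eqref{inner} with data $(\rho(X,t_m)(1+g),0)$ at time $t_m$ exists up to time $t_m+S$, and has a vortex pair at that time.

Fix such an $m\ge S$, and apply Lemma \ref{L:limit} with $x_\epsilon=X/\epsilon$ and $g_\epsilon=g$. Degrees are unchanged by the factor $e^{i\theta}$, and are stable under uniform convergence. Hence $\tilde u_\epsilon(t_m+S)$ has a vortex pair near $X/\epsilon$ for all small $\epsilon$. This contradicts the choice of $t_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $(\rho,q)\equiv(\rho_0,\nabla\zeta_0)$. Part (i) follows from Proposition \ref{P2} and Lemma \ref{L:limit}, applied at any $X\in\Omega$ where $|\nabla\zeta_0|^2>1/3$.

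For (ii), take $\delta$ from Lemma \ref{L:sub} with $q_1=\|\nabla\zeta_0\|_\infty$. If the assertion fails, then along a sequence $\epsilon\to0$ there are perturbed solutions with $|\tilde u_\epsilon(x_\epsilon,t_\epsilon)|^2\le2/3$, where $\epsilon x_\epsilon\to X\in K$ and $t_\epsilon\to t\in[t_0,t_1]$. After translation by $x_\epsilon$, a subsequence of the perturbations converges weakly to some $g$ with $\|g\|_{5,2}\le\delta$. By Lemmas \ref{L:sub} and \ref{L:limit}, $|\tilde u_\epsilon(x_\epsilon,t_\epsilon)|^2\to|v(0,t)|^2>2/3$, a contradiction.
\end{proof}

\end{document}
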